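\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BDO}{\mathrm{BDO}}
\newcommand{\Aprime}{A$^{\prime}$}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

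\begin{document}

\title{A short proof of the limit operator criterion for Fredholmness\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hagger and Seifert that a band-dominated operator on (a subspace of) an $L_p$-space over a metric measure space is Fredholm if and only if all its limit operators are invertible. The usual proof glues local inverses under a uniform invertibility hypothesis, and then removes this hypothesis by the iterated recentring argument of Lindner and Seidel. We replace both steps by one weighted inequality for the local lower norm, summed over finitely many scales.

\medskip

MSC2020: Primary: 47A53; Secondary: 47B07, 47B38, 47L10

Key words: limit operators, band-dominated operators, lower norm, Fredholm, essential spectrum
\end{abstract}

\section{Introduction}

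The limit operators of an operator $A$ on $L_p(X,\mu)$ record what $A$ looks like near infinity. They are the limits $A_x$ of shifted copies of $A$ when the shift runs off to a boundary point $x$ of the metric space $X$; see the books \cite{Lindner,RRS}. For band-dominated operators the central result is:

\begin{enumerate}
\item[(F)] $A$ is Fredholm if and only if every $A_x$ is invertible.
\end{enumerate}

\noindent
For almost thirty years, beginning with \cite{LangeRabinovich}, only a weaker statement was available in general:

\begin{enumerate}
\item[(U)] $A$ is Fredholm if and only if every $A_x$ is invertible and $\sup_x\norm{A_x^{-1}}<\infty$.
\end{enumerate}

The passage from (U) to (F) on $\ell_p(\Z^N)$ was first understood in special cases, such as $p\in\{1,\infty\}$ and the Wiener algebra (see \cite{CWL}), and was completed by Lindner and Seidel \cite{LS}. Statement (F) was then extended to discrete metric spaces \cite{SW,Zhang} and to Bergman and Fock spaces \cite{FH,Hagger}. Hagger and Seifert \cite[Theorem 4.38]{HS} proved it in an abstract framework of metric measure spaces, for $1<p<\infty$. For $p=2$ there is also an approach through the representation theory of groupoid $C^*$-algebras \cite{AZ,Exel,NP}.

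The proofs for general $p$ that we know of have two stages. First, (U) is obtained by gluing local inverses into a regulariser. Second, following \cite[Theorem 8]{LS}, one shows that the infimum of the lower norms of the limit operators is attained. To this end each member of a minimising sequence of limit operators is localised and recentred again and again, through a decreasing sequence of scales, before passing to a limit. This requires control of the accumulated shifts, localisation estimates that are uniform over all limit operators, and a way to shift limit operators.

Our aim is to prove the theorem of Hagger and Seifert, under their assumptions, without either stage. Suppose for the moment that $A$ acts on all of $L_p(X,\mu)$, and let $\nu_r(y)$ be the lower norm of $A$ on the functions supported in the ball of radius $r$ around $y$. We use the function $\nu_r$ as a \emph{weight}. A partition of unity gives radii $r_k$ with
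\[
\norm{\nu_{r_k}f}\leq\norm{Af}+2^{-k}\norm{f}.
\]
Now add these inequalities for $k=1,\dots,n$. The errors add up to less than $\norm{f}$. The weights add up to a continuous function which, at a boundary point $x$, is at least $n/\norm{A_x^{-1}}$. As the boundary is compact, for some $n$ this function exceeds $2$ outside a compact set $K\subseteq X$. Hence
\[
\norm{f}\leq n\norm{Af}+2\norm{\one_Kf}.
\]
This estimate and its counterpart for $A^*$ imply that $A$ is Fredholm.

Several ingredients are not ours. Local lower norms and the use of summable errors come from \cite{LS}. Localising by an $\ell_p$-sum of cut-off functions appears in \cite[Proposition 6]{LS}, where the idea is credited to Chandler-Wilde, Chonchaiya and Lindner (see \cite{CWCL}), and in \cite[Lemmas 3.3 and 4.35]{HS}. For quadratic forms of Schr\"odinger operators, the bottom of the spectrum on a moving ball was used as a weight by Agmon \cite[Chapter 2]{Agmon}. Lemma \ref{lem:continuity} below condenses the proofs of \cite[Theorem 4.11 and Proposition 4.20]{HS}. What appears to be new is the summation of the weighted inequalities over scales, in Proposition \ref{prop:apriori}. Only textbook facts are used without proof.

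In Section \ref{sec:BDO} we prove the one estimate on band-dominated operators that we need. Section \ref{sec:limit} contains the assumptions, the construction of limit operators and the proof of (F), which is Theorem \ref{thm:main}. Section \ref{sec:further} is not needed for this; it shows that the same tools also give the compactness criterion of \cite{HS} and the attainment of the infimum of the lower norms.

\medskip

Finally, some notation. We write $\calL(E)$ and $\calK(E)$ for the bounded and the compact operators on a Banach space $E$, and $B(x,r)$ and $B[x,r]$ for open and closed balls. Throughout, $1<p<\infty$ and $\frac1p+\frac1q=1$, and adjoints refer to the bilinear pairing of $L_p$ and $L_q$. A bounded measurable function, for instance an indicator function $\one_F$, is identified with its multiplication operator. We say that $f$ is supported in $F$ if $f=\one_Ff$. The operator on the zero space counts as invertible.

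\section{Band-dominated operators and property \Aprime}
\label{sec:BDO}

A metric space $(X,d)$ is \emph{proper} if its closed balls are compact. It has \emph{bounded geometry} if there is an $\varepsilon>0$ such that, for each $r>0$, some fixed number $N_r$ of open $\varepsilon$-balls suffices to cover any ball $B(x,r)$.

\begin{definition}
$X$ has \emph{property \Aprime} if for each $t>0$ there are measurable functions $\varrho_{j,t}\colon X\to[0,1]$, $j\in\N$, with $\sum_j\varrho_{j,t}=1$, $\sup_j\diam\spt\varrho_{j,t}<\infty$ and
\[
\sum_j\abs{\varrho_{j,t}(x)-\varrho_{j,t}(y)}<t\quad\text{whenever } d(x,y)\leq 1/t.
\]
\end{definition}

In \cite{HS} the functions are also required to be non-zero and to form a locally finite family. We do not need this. From now on $X$ is proper, of bounded geometry and has property \Aprime, $\mu$ is a Borel measure on $X$, and $L_p:=L_p(X,\mu)$.

\begin{definition}
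The \emph{propagation} $\prop(T)$ of $T\in\calL(L_p)$ is the supremum of $\dist(F,F')$ over all Borel sets $F,F'$ with $\one_{F'}T\one_F\neq0$. The operators of finite propagation form the space $\BO$ of \emph{band operators}. The operators in its norm closure $\BDO^p$ are called \emph{band-dominated}.
\end{definition}

Clearly $\BDO^p$ is a linear space containing $I$, and $T\in\BDO^p$ implies $T^*\in\BDO^q$.

\begin{lemma}
\label{lem:localisation}
Let $T\in\BDO^p$ and $\delta>0$. Then there are measurable functions $\psi_j\colon X\to[0,1]$ with $\sum_j\psi_j^p=1$ and $\sup_j\diam\spt\psi_j<\infty$ such that
\begin{equation}
\label{eq:localisation}
\Bigl|\Bigl(\sum_j\norm{T\psi_jf}^p\Bigr)^{1/p}-\norm{Tf}\Bigr|\leq\delta\norm{f}\qquad(f\in L_p).
\end{equation}
\end{lemma}

\begin{proof}
If $\sum_j\psi_j^p=1$, then $\sum_j\norm{\psi_jf}^p=\norm{f}^p$. Replacing $T$ by $T'$ therefore changes each of the two terms on the left of \eqref{eq:localisation} by at most $\norm{T-T'}\norm{f}$. So we may assume $T\in\BO$.

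Let $\omega\geq\max\{\prop(T),2\varepsilon\}$ and let $\{z_i\}$ be a maximal set of points with mutual distances at least $\omega$. It is countable since $X$ is separable. The balls $B(z_i,\omega)$ cover $X$, so $X$ is a disjoint union of Borel sets $F_i\subseteq B(z_i,\omega)$. Put $V_i:=B(z_i,3\omega)$; then $\one_{F_i}T=\one_{F_i}T\one_{V_i}$. An open $\varepsilon$-ball contains at most one $z_i$, so each point of $X$ lies in at most $N:=N_{3\omega}$ of the sets $V_i$.

Let $t\leq 1/(3\omega)$ and $\psi_j:=\varrho_{j,t}^{1/p}$. Since $\abs{a^{1/p}-b^{1/p}}^p\leq\abs{a-b}$ for $a,b\geq0$, we have $\sum_j\abs{\psi_j-\psi_j(z_i)}^p\leq t$ on $V_i$. Now consider the identity
\[
\one_{F_i}T\psi_jf=\psi_j(z_i)\one_{F_i}Tf+\one_{F_i}T\bigl(\psi_j-\psi_j(z_i)\bigr)\one_{V_i}f,
\]
and measure each of its three terms in the norm $(\sum_{i,j}\norm{\cdot}^p)^{1/p}$. The left-hand side gives $(\sum_j\norm{T\psi_jf}^p)^{1/p}$. The first term on the right gives $\norm{Tf}$. The second gives at most
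\[
\norm{T}\Bigl(t\sum_i\norm{\one_{V_i}f}^p\Bigr)^{1/p}\leq\norm{T}(tN)^{1/p}\norm{f}.
\]
For small $t$, the triangle inequality yields \eqref{eq:localisation}.
\end{proof}

\section{Limit operators}
\label{sec:limit}

For the rest of the paper we adopt Assumptions 4.1--4.3 of \cite{HS}, which are as follows.

\begin{assumption}[Space]
\label{ass:space}
The metric space $(X,d)$ is unbounded, proper, of bounded geometry and has property \Aprime, and $\mu$ is a Radon measure on it.
\end{assumption}

\begin{assumption}[Projection]
\label{ass:projection}
$P\in\BDO^p$ is a projection onto a closed subspace $M^p\subseteq L_p$, and the operators $\one_KP$ and $P\one_K$ are compact for each compact $K\subseteq X$.
\end{assumption}

\begin{assumption}[Shifts]
\label{ass:shifts}
There are a point $x_0\in X$ and, for each $x\in X$, a bijective isometry $\phi_x$ of $X$ and a measurable function $h_x$ with the following properties.
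\begin{enumerate}
\item[(i)] $\phi_x(x_0)=x$, the measures $\mu\circ\phi_x$ and $\mu$ are equivalent, and $\abs{h_x}^p=\mathrm{d}(\mu\circ\phi_x)/\mathrm{d}\mu$.
\item[(ii)] For almost every $y$, both $\phi_x(y)$ and $h_x(y)$ depend continuously on $x$.
\item[(iii)] Let $U_xf:=h_x\cdot(f\circ\phi_x)$. For all compact $K,K'\subseteq X$, the map $x\mapsto\one_KU_xPU_x^{-1}\one_{K'}$ has a norm continuous extension to the Stone-\v{C}ech compactification $\beta X$.
\end{enumerate}
\end{assumption}

We exclude the trivial case $\mu=0$. Since $X$ is locally compact, the boundary $\Gamma X:=\beta X\setminus X$ is compact. Put $\chi_r:=\one_{B[x_0,r]}$. By (i), each $U_y$ is a surjective isometry of $L_p$, and
\begin{equation}
\label{eq:intertwine}
\chi_rU_y=U_y\one_{B[y,r]}\qquad(y\in X,\ r>0).
\end{equation}

If $f\in C_c(X)$ and $y_n\to y$ in $X$, then $U_{y_n}f\to U_yf$ almost everywhere by (ii). All these functions have the same norm, so the convergence holds in $L_p$ by the Riesz--Scheff\'e lemma. By density, $y\mapsto U_y$ is strongly continuous, and hence so is $y\mapsto U_y^{-1}$. Closed balls in $\calL(L_p)$ are compact in the weak operator topology. Thus, for every $B\in\calL(L_p)$, the map
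\[
y\mapsto B_y:=U_yBU_y^{-1}
\]
has a unique weakly continuous extension $x\mapsto B_x$ to $\beta X$. The map $B\mapsto B_x$ is linear, $I_x=I$ and $\norm{B_x}\leq\norm{B}$. By uniqueness, the extension in (iii) is $\one_KP_x\one_{K'}$.

\begin{lemma}
\label{lem:continuity}
Let $S\in\BDO^p$ with $S=PSP$.
\begin{enumerate}
\item[(a)] For each $r>0$, the maps $x\mapsto S_x\chi_r$ and $x\mapsto\chi_rS_x$ are norm continuous on $\beta X$. In particular, $x\mapsto S_x$ and $x\mapsto(S_x)^*$ are strongly continuous.
\item[(b)] $(SB)_x=S_xB_x$ and $(BS)_x=B_xS_x$ for all $B\in\calL(L_p)$ and $x\in\beta X$.
\item[(c)] $C_x=0$ for all $C\in\calK(L_p)$ and $x\in\Gamma X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S'\in\BO$ and $R>r+\prop(S')$. By \eqref{eq:intertwine} we have $(I-\chi_R)S'_x\chi_r=0$ for $x\in X$, hence for $x\in\beta X$. Therefore $\norm{S_x\chi_r-\chi_RS_x\chi_r}\leq\norm{S-S'}$. This shows that $\chi_RS_x\chi_r\to S_x\chi_r$ uniformly in $x$ as $R\to\infty$. Likewise $\chi_rS_x\chi_R\to\chi_rS_x$ uniformly. It thus suffices to prove that $x\mapsto\chi_RS_x\chi_r$ is norm continuous for all $R,r>0$.

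For $S=P$ this is Assumption \ref{ass:shifts}. Consequently $G_x:=\chi_RP_x$ and $H_x:=P_x\chi_r$ are norm continuous in $x$. They are compact for $x\in X$ by Assumption \ref{ass:projection} and \eqref{eq:intertwine}, hence for all $x\in\beta X$. For general $S$ we estimate
\[
\norm{G_yS_yH_y-G_xS_xH_x}\leq\norm{S}\norm{P}\bigl(\norm{G_y-G_x}+\norm{H_y-H_x}\bigr)+\norm{G_x(S_y-S_x)H_x}.
\]
The last term also tends to $0$ as $y\to x$, because a bounded, weakly null net of operators becomes norm null when it is multiplied by compact operators on both sides. So $G_xS_xH_x$ is norm continuous. It equals $\chi_RS_x\chi_r$ on $X$, and hence on $\beta X$. Strong continuity follows since compactly supported functions are dense in $L_p$ and $L_q$.

(b) Let $y\to x$ with $y\in X$. The bounded net $B_y$ tends weakly to $B_x$, while $S_y\to S_x$ and $(S_y)^*\to(S_x)^*$ strongly. Hence $(SB)_y=S_yB_y\to S_xB_x$ and $(BS)_y=B_yS_y\to B_xS_x$ weakly.

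(c) Let $f=\chi_rf$ and $y\to x$ with $y\in X$, so that $d(x_0,y)\to\infty$. The functions $U_y^{-1}f$ have constant norm and are supported in $B[y,r]$, so they tend weakly to $0$. Thus $\norm{C_yf}=\norm{CU_y^{-1}f}\to0$, and $C_xf=0$. Such $f$ are dense.
\end{proof}

By (b), each $P_x$ is a projection, and $(BP)_x=P_x(BP)_xP_x$ for every $B\in\calL(M^p)$. So the following definition makes sense.

\begin{definition}
For $B\in\calL(M^p)$ and $x\in\Gamma X$, the operator $B_x:=(BP)_x|_{\ran P_x}\in\calL(\ran P_x)$ is the \emph{limit operator} of $B$ at $x$. We write $\calA^p$ for the set of all $A\in\calL(M^p)$ with $AP\in\BDO^p$, and we put $\hat{A}:=AP+(I-P)$.
\end{definition}

For $f\in\ran P_x$, and $y\to x$ with $y\in X$, we have $\norm{(BP)_yf}\leq\norm{B}\norm{P_yf}\to\norm{B}\norm{f}$. Therefore
\begin{equation}
\label{eq:contractive}
\norm{B_x}\leq\norm{B}\qquad(B\in\calL(M^p),\ x\in\Gamma X).
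\end{equation}

\subsection{Local lower norms}

Fix $A\in\calA^p$ and abbreviate $T:=\hat{A}$. Then $T=I+S$, where $S:=AP-P$ satisfies the hypotheses of Lemma \ref{lem:continuity}. The \emph{lower norm} of an operator $B$ is $\nu(B):=\inf\{\norm{Bf}:\norm{f}=1\}$. For $r$ so large that $\mu(B[x_0,r])>0$ we define
\[
\nu_r(x):=\inf\{\norm{T_xf}:\ \norm{f}=1,\ f=\chi_rf\}\qquad(x\in\beta X).
\]
Obviously $\nu_r(x)\geq\nu(T_x)$. Since $\abs{\nu_r(x)-\nu_r(y)}\leq\norm{(T_x-T_y)\chi_r}$, the function $\nu_r$ is continuous on $\beta X$ by Lemma \ref{lem:continuity}(a). We use its restriction to $X$ as a weight.

\begin{lemma}
\label{lem:weight}
For every $\delta>0$ there is an $r$ such that $\norm{\nu_rf}\leq\norm{Tf}+\delta\norm{f}$ for all $f\in L_p$.
\end{lemma}

\begin{proof}
Take $(\psi_j)$ from Lemma \ref{lem:localisation} and $r\geq\sup_j\diam\spt\psi_j$. If $\psi_j(y)\neq0$, then $\psi_jf$ is supported in $B[y,r]$. By \eqref{eq:intertwine}, $U_y\psi_jf$ is then supported in $B[x_0,r]$, so
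\[
\nu_r(y)\norm{\psi_jf}\leq\norm{T_yU_y\psi_jf}=\norm{T\psi_jf}.
\]
As this holds for every such $y$, we get $\norm{\nu_r\psi_jf}\leq\norm{T\psi_jf}$. Summing $p$-th powers over $j$ gives
\[
\norm{\nu_rf}\leq\Bigl(\sum_j\norm{T\psi_jf}^p\Bigr)^{1/p}\leq\norm{Tf}+\delta\norm{f}.\qedhere
\]
\end{proof}

The next proposition is the main step. Its hypothesis involves no uniformity in $x$.

\begin{proposition}
\label{prop:apriori}
If $\nu(T_x)>0$ for every $x\in\Gamma X$, then there are $n\in\N$ and a compact set $K\subseteq X$ such that
\begin{equation}
\label{eq:apriori}
\norm{f}\leq n\norm{Tf}+2\norm{\one_Kf}\qquad(f\in L_p).
\end{equation}
The same holds with $(T_x)^*$, $T^*$ and $L_q$ in place of $T_x$, $T$ and $L_p$.
\end{proposition}

\begin{proof}
Let $r_k$ be the radius that Lemma \ref{lem:weight} provides for $\delta=2^{-k}$, and put $w_n:=\nu_{r_1}+\dots+\nu_{r_n}$. By the triangle inequality,
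\begin{equation}
\label{eq:sum}
\norm{w_nf}\leq n\norm{Tf}+\norm{f}.
\end{equation}
Since $w_n(x)\geq n\,\nu(T_x)$, the increasing open sets $\{x\in\beta X:w_n(x)>2\}$ cover the compact set $\Gamma X$. So one of them contains $\Gamma X$, and its complement $K$ is a compact subset of $X$. For this $n$ we have $2\leq w_n+2\cdot\one_K$, and hence
\[
2\norm{f}\leq\norm{w_nf}+2\norm{\one_Kf}\leq n\norm{Tf}+\norm{f}+2\norm{\one_Kf}.
\]
This is \eqref{eq:apriori}.

The argument, including Lemma \ref{lem:weight}, used three facts: $T$ is band-dominated, $T_y=U_yTU_y^{-1}$ for $y\in X$ with surjective isometries $U_y$ satisfying \eqref{eq:intertwine}, and $x\mapsto T_x\chi_r$ is norm continuous. All three hold for $T^*$, with the isometries $(U_y^{-1})^*$ and the family $(T_x)^*$, because $(T_x)^*\chi_r=(\chi_rT_x)^*$.
\end{proof}

\subsection{Fredholm operators}

We recall a standard fact, often called Peetre's lemma. Let $B\in\calL(E)$, $C\in\calK(E)$ and $c>0$ satisfy $\norm{f}\leq c\norm{Bf}+\norm{Cf}$ for all $f\in E$. Then $B$ has finite-dimensional kernel and closed range. Indeed, every bounded sequence $(f_k)$ for which $(Bf_k)$ converges has a convergent subsequence, and this is equivalent to the assertion \cite[Proposition 19.1.3]{Hormander}.

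\begin{theorem}[{\cite[Theorem 4.38]{HS}}]
\label{thm:main}
For $A\in\calA^p$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $A$ is Fredholm.
\item[(b)] $A_x$ is invertible for every $x\in\Gamma X$, and $\sup_{x\in\Gamma X}\norm{A_x^{-1}}<\infty$.
\item[(c)] $A_x$ is invertible for every $x\in\Gamma X$.
\item[(d)] $\hat{A}_x$ is invertible for every $x\in\Gamma X$.
\end{enumerate}
In this case $\norm{A_x^{-1}}\leq\norm{(A+\calK(M^p))^{-1}}$ for all $x\in\Gamma X$.
\end{theorem}

\begin{proof}
``(a) $\Rightarrow$ (b)'': Let $B\in\calL(M^p)$ be any element of the coset $(A+\calK(M^p))^{-1}$. Then $(AP)(BP)-P$ and $(BP)(AP)-P$ are compact. Parts (b) and (c) of Lemma \ref{lem:continuity} give
\[
(AP)_x(BP)_x=P_x=(BP)_x(AP)_x\qquad(x\in\Gamma X).
\]
Hence $A_x^{-1}=B_x$, and $\norm{A_x^{-1}}\leq\norm{B}$ by \eqref{eq:contractive}. The infimum over $B$ is the asserted bound.

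``(b) $\Rightarrow$ (c)'' is trivial.

``(c) $\Rightarrow$ (d)'': We have $\hat{A}_x=A_x\oplus I$ on $\ran P_x\oplus\ker P_x$.

``(d) $\Rightarrow$ (a)'': Write $\hat{A}=T=I+S$ as above. Every $T_x$ and every $(T_x)^*$, $x\in\Gamma X$, has positive lower norm. Inserting $\one_Kf=\one_KTf-\one_KSf$ into \eqref{eq:apriori} gives
\[
\norm{f}\leq(n+2)\norm{Tf}+2\norm{\one_KSf}.
\]
As $\one_KS=(\one_KP)S$ is compact, $T$ has finite-dimensional kernel and closed range. The same argument applies to $T^*$, because $\one_KS^*=(SP\one_K)^*$ is compact for every compact set $K$. So $\ker T^*$ is finite-dimensional too, and $T$ is Fredholm. Since $T=A\oplus I$ on $M^p\oplus\ker P$, so is $A$.
\end{proof}

Applying the theorem to $A-\lambda I$ we obtain the essential spectrum.

\begin{corollary}
$\sigma_{\mathrm{ess}}(A)=\bigcup_{x\in\Gamma X}\sigma(A_x)$ for every $A\in\calA^p$.
\end{corollary}

\section{Further consequences}
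\label{sec:further}

We did not need to know that the infimum of the lower norms is attained. This fact (\cite[Theorem 8]{LS}, \cite[Proposition 4.37]{HS}) also follows from \eqref{eq:sum}.

\begin{proposition}
For $A\in\calA^p$, the infimum $c:=\inf_{x\in\Gamma X}\nu(\hat{A}_x)$ is attained.
\end{proposition}

\begin{proof}
Let $T=\hat{A}$ and $w_n$ be as above, and suppose that $\nu(T_x)>c$ for all $x\in\Gamma X$. Then $w_n-nc$ increases to $\infty$ pointwise on $\Gamma X$. By compactness there is an $n$ such that $w_n>nc+2$ on $\Gamma X$, and hence outside a compact set $K\subseteq X$. If $f$ vanishes on $K$, then \eqref{eq:sum} gives $\norm{Tf}\geq(c+\frac1n)\norm{f}$. Take $f=U_y^{-1}g$ with $g$ compactly supported and let $y\to x\in\Gamma X$. This yields $\norm{T_xg}\geq(c+\frac1n)\norm{g}$. Thus $\nu(T_x)\geq c+\frac1n$ for all $x\in\Gamma X$, contrary to the definition of $c$.
\end{proof}

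The other half of the estimate \eqref{eq:localisation} gives the compactness criterion \cite[Theorem 4.23 and Corollary 4.24]{HS}. Here one scale is enough, and the argument is essentially that of \cite{HLS,HS}.

\begin{theorem}
For $A\in\calA^p$ we have
\[
\sup_{x\in\Gamma X}\norm{A_x}\leq\norm{A+\calK(M^p)}\leq\norm{P}\sup_{x\in\Gamma X}\norm{A_x}.
\]
An operator on $M^p$ is compact if and only if it lies in $\calA^p$ and all its limit operators are zero.
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:contractive} and Lemma \ref{lem:continuity}(c). For the second, let $S:=AP$ and $m:=\norm{P}\sup_{x\in\Gamma X}\norm{A_x}$, so that $\norm{S_x}\leq m$ on $\Gamma X$. Given $\delta>0$, apply Lemma \ref{lem:localisation} to $S$ and let $r>\sup_j\diam\spt\psi_j$. By Lemma \ref{lem:continuity}(a),
\[
K:=\{x\in\beta X:\norm{S_x\chi_r}\geq m+\delta\}
\]
is a compact subset of $X$. If $f$ vanishes on $K$, each non-zero $\psi_jf$ is supported in a ball $B[y,r]$ with $y\notin K$. Therefore $\norm{S\psi_jf}\leq(m+\delta)\norm{\psi_jf}$, and \eqref{eq:localisation} gives $\norm{Sf}\leq(m+2\delta)\norm{f}$. Hence $\norm{AP-AP\one_K}\leq m+2\delta$. The operator $AP\one_K$ is compact and maps into $M^p$, so restricting to $M^p$ and letting $\delta\to0$ proves the second inequality.

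It remains to note that $\calK(M^p)\subseteq\calA^p$, because every $C\in\calK(L_p)$ is the norm limit of the band operators $\chi_rC\chi_r$ as $r\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{AZ}
K.~Austin and J.~Zhang, Limit operator theory for groupoids, arXiv:1903.08442.

\bibitem{CWCL}
S.~N.~Chandler-Wilde, R.~Chonchaiya and M.~Lindner, On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators, \emph{J. Spectr. Theory} 14 (2024), 719--804.

\bibitem{CWL}
S.~N.~Chandler-Wilde and M.~Lindner, Limit operators, collective compactness, and the spectral theory of infinite matrices, \emph{Mem. Amer. Math. Soc.} 210 (2011); arXiv:1005.0166.

\bibitem{Exel}
R.~Exel, Invertibility in groupoid $C^*$-algebras, arXiv:1302.1728.

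\bibitem{FH}
R.~Fulsche and R.~Hagger, Fredholmness of Toeplitz operators on the Fock space, \emph{Complex Anal. Oper. Theory} 13 (2019); arXiv:1709.01457.

\bibitem{Hagger}
R.~Hagger, Limit operators, compactness and essential spectra on bounded symmetric domains, \emph{J. Math. Anal. Appl.} 470 (2019); arXiv:1801.08442.

\bibitem{HLS}
R.~Hagger, M.~Lindner and M.~Seidel, Essential pseudospectra and essential norms of band-dominated operators, \emph{J. Math. Anal. Appl.} 437 (2016); arXiv:1504.00540.

\bibitem{HS}
R.~Hagger and C.~Seifert, Limit operators techniques on general metric measure spaces of bounded geometry, arXiv:1908.01985.

\bibitem{Hormander}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{LangeRabinovich}
B.~V.~Lange and V.~S.~Rabinovich, On the Noether property of multidimensional discrete convolutions, \emph{Mat. Zametki} 37 (1985).

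\bibitem{Lindner}
M.~Lindner, \emph{Infinite Matrices and their Finite Sections}, Birkh\"auser, 2006.

\bibitem{LS}
M.~Lindner and M.~Seidel, An affirmative answer to a core issue on limit operators, \emph{J. Funct. Anal.} 267 (2014), 901--917; arXiv:1401.1300.

\bibitem{NP}
V.~Nistor and N.~Prudhon, Exhausting families of representations and spectra of pseudodifferential operators, arXiv:1411.7921.

\bibitem{RRS}
V.~Rabinovich, S.~Roch and B.~Silbermann, \emph{Limit Operators and their Applications in Operator Theory}, Birkh\"auser, 2004.

\bibitem{SW}
J.~\v{S}pakula and R.~Willett, A metric approach to limit operators, \emph{Trans. Amer. Math. Soc.} 369 (2017), 263--308; arXiv:1408.0678.

\bibitem{Zhang}
J.~Zhang, Extreme cases of limit operator theory on metric spaces, arXiv:1807.09473.

\end{thebibliography}

\end{document}
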